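\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Par}{\mathcal{P}}
\newcommand{\Hom}{\operatorname{Hom}}

\title{Counting the finite covers of Seifert fibered spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a compact Seifert fibered $3$-manifold with arbitrary exceptional fibers, we give exact formulas for the number of index $n$ subgroups of its fundamental group and for the number of its connected $n$-sheeted covers. Over a hyperbolic base orbifold we find the asymptotics of both numbers, and we determine when two closed orientable manifolds of this kind have the same subgroup growth sequence.
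\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Finite covers}
For a finitely generated group $\Gamma$, let $a_n(\Gamma)$ be the number of subgroups of index $n$, and let $c_n(\Gamma)$ be the number of their conjugacy classes. If $\Gamma=\pi_1(M)$, we also write $a_n(M)$ and $c_n(M)$. They count the connected $n$-sheeted covers of $M$, with and without a base point.

For closed orientable surfaces these numbers were computed by Mednykh \cite{Me1}. The growth of $a_n$ for hyperbolic $2$-orbifolds was determined by M\"uller \cite{Mu1}, Liebeck--Shalev \cite{LS} and M\"uller--Schlage-Puchta \cite{MSP}.

In dimension three, Liskovets and Mednykh \cite{LM} computed $a_n$ for orientable circle bundles over surfaces, leaving the case of exceptional fibers open; see the discussion in \cite[Section 6]{Ch}. Several families with exceptional fibers have been treated by other means. Flat and Nil manifolds are accessible through zeta functions of virtually nilpotent groups \cite{dSMS, Su}. Baker and Petri \cite{BP} found the asymptotics of $a_n$ for a family of groups containing the torus knot groups. Chen \cite{Ch} counted the regular covers of closed orientable Seifert manifolds with a prescribed deck group. Here we solve the enumeration problem for all Seifert fibered spaces.

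\subsection{Seifert fibered spaces}\label{subsec:seifert}
We use Seifert's definition, in which every interior fiber has a fibered solid torus neighborhood. The manifold may be non-orientable and may have boundary. We refer to \cite{Or} for what follows.

Let $F$ be a compact connected surface with Euler characteristic $\chi$. Remove $r\geq1$ open discs from its interior to get $F_0$, and put $\pi=\pi_1(F_0)$. Let $q_1,\dots,q_r\in\pi$ be standard loops around the holes, drawn with the same orientation inside one disc of $F$. Let $w:\pi\to\{\pm1\}$ be the orientation character.

A Seifert fibered space $M$ over $F$ is given by a character $\varepsilon:\pi\to\{\pm1\}$ with all $\varepsilon(q_j)=1$, and by coprime pairs $(\alpha_j,\beta_j)$ with $\alpha_j\geq1$. Its fundamental group is
\begin{equation}\label{eq:pi1}
\pi_1(M)=\big(\langle h\rangle\rtimes_\varepsilon\pi\big)\big/\big\langle\!\big\langle h^{\beta_j}q_j^{\alpha_j}\ \big|\ 1\leq j\leq r\big\rangle\!\big\rangle ,
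\end{equation}
where $h$ is the regular fiber. Since $\alpha_j=1$ is allowed, no separate obstruction term is needed. The manifold $M$ is orientable exactly when $\varepsilon=w$. Put
\[
e=-\sum_{j=1}^r\frac{\beta_j}{\alpha_j},\qquad
\mu=-\chi+\sum_{j=1}^r\Big(1-\frac1{\alpha_j}\Big),\qquad
\Delta=\pi\big/\big\langle\!\big\langle q_j^{\alpha_j}\big\rangle\!\big\rangle .
\]
If $M$ is closed and orientable, $e$ is its Euler number. The base orbifold has fundamental group $\Delta$, and it is hyperbolic exactly when $\mu>0$.

\subsection{Results}
Let $\Par_F$ be the set of all partitions if $F$ is closed, and the set of partitions with at most one row otherwise. Let $H_\lambda$ be the product of the hook lengths of $\lambda$. For $\alpha,d\geq1$, let $s_\lambda[\alpha,d]$ be the Schur function $s_\lambda$ evaluated at the power sums
\begin{equation}\label{eq:spec}
p_\ell=\begin{cases}1/d&\text{if }\ell\mid\alpha\text{ and }\gcd(\alpha/\ell,d)=1,\\ 0&\text{otherwise.}\end{cases}
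\end{equation}
Define
\[
z_{\lambda,d}(t)=t^{|\lambda|}\big(d^{|\lambda|}H_\lambda\big)^{r-\chi}\prod_{j=1}^r s_\lambda[\alpha_j,d],
\]
\begin{equation}\label{eq:N}
N_d(k)=k\,[t^k]\log\sum_{\lambda\in\Par_F}z_{\lambda,d}(t),\qquad
N_d^+(k)=\frac k2\,[t^k]\log\sum_{\lambda\in\Par_F}z_{\lambda,d}(t)^2 .
\end{equation}
For a rational number $x$, we write $d\mid x$ if $v_p(x)\geq v_p(d)$ for every prime $p$ dividing $d$. Our main theorem reads as follows.

\begin{theorem}\label{thm:main}
Let $M$ be a compact Seifert fibered space and let $n\geq1$.
\begin{enumerate}
\item If $M$ has non-empty boundary, then
\[
a_n(M)=\sum_{dk=n}d\,N_d(k).
\]
\item If $M$ is closed and orientable, then
\[
a_n(M)=\sum_{dk=n,\ d\mid ke}d^2N_d(k).
\]
\item If $M$ is closed and non-orientable, then
\[
a_n(M)=\sum_{dk=n}\Big(d^2N_d^+(k)+d\,\theta(d,k)\big(N_d(k)-N_d^+(k)\big)\Big).
\]
Here $\theta(d,k)$ is $1$ if $d$ is odd, $2$ if $d$ is even and $2\mid ke$, and $0$ otherwise.
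\end{enumerate}
\end{theorem}

The companion formula for $c_n(M)$ is Corollary \ref{cor:cn}. Over a hyperbolic base we obtain two further results. Put $h_\alpha(n)=|\Hom(\Z/\alpha,S_n)|$.

\begin{theorem}\label{thm:growth}
Suppose $\mu>0$. There is a constant $K$ such that both $a_n(M)$ and $n\,c_n(M)$ are equal to
\[
a_n(\Delta)+O\big(K^n n^{\mu n/2}\big).
\]
Consequently
\[
a_n(M)\sim n\,c_n(M)\sim\delta\, n\,(n!)^{-\chi}\prod_{j=1}^r h_{\alpha_j}(n),
\]
where $\delta=2$ if $M$ is closed and all $\alpha_j$ are odd, and $\delta=1$ otherwise.
\end{theorem}

\begin{theorem}\label{thm:iso}
For closed orientable Seifert fibered spaces $M$ and $M'$ over hyperbolic orbifolds, the following are equivalent.
\begin{enumerate}
\item $a_n(M)=a_n(M')$ for all $n$.
\item $a_n(M)=a_n(M')$ for all sufficiently large $n$.
\item $M$ and $M'$ have the same $\chi$, the same multiset $\{\alpha_j\mid\alpha_j\geq2\}$, and the same $|e|$.
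\end{enumerate}
\end{theorem}

We add three remarks on these statements.
\begin{enumerate}
\item When all $\alpha_j=1$, Theorem \ref{thm:main} concerns circle bundles, the setting of \cite{LM}. The theorem makes no assumption on the geometry of $M$. In particular it applies when $\pi_1(M)$ is finite or the base orbifold is bad.
\item By Theorem \ref{thm:growth}, a uniformly random subgroup of index $n$ contains the fiber, except with probability at most $n^{-\mu n/2}\exp(O(n))$. So almost every cover is pulled back from the base. The asymptotics for torus knot complements \cite{BP} are the case where $F$ is a disc, $r=2$ and $\gcd(\alpha_1,\alpha_2)=1$.
\item Theorem \ref{thm:iso} yields arbitrarily large families of closed aspherical $3$-manifolds with the same sequence $(a_n)$ whose fundamental groups have pairwise non-isomorphic profinite completions; see Corollary \ref{cor:family}.
\end{enumerate}

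\subsection{Idea of proof}
A cover of $M$ of degree $n$ is a cover of degree $k$ pulled back from the base, followed by a cover of degree $d=n/k$ along the fibers. This factorization is well known; see e.g.\ \cite{NRR}. Once the first cover is fixed, the second is described by a cocycle on a punctured surface, subject to one equation at each puncture. The values at the punctures satisfy one global constraint. Expanding this constraint in characters turns the number of cocycles into a sum of products of local factors. Each product is then summed over all covers of the base by the Frobenius formula for symmetric groups.

The use of the Frobenius formula to count covers goes back to Hurwitz and to \cite{Me1}. Counts of lifts through a group extension by characters, for one fixed surface or orbicurve, appear in Turaev \cite{Tu} and in Tang--Tseng \cite[Section 5]{TT}. What we need in addition is a form of the count that is multiplicative over the punctures and uniform over all covers of the base.

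For fixed $d$, the $d$-th term of Theorem \ref{thm:main} has size at most $n^{\mu n/d}\exp(O(n))$, and this size is attained along an arithmetic progression. The term $d=1$ gives Theorem \ref{thm:growth}. The presence or absence of the later terms detects $|e|$.

\subsection{Plan of the paper}
Section \ref{sec:decomp} reduces Theorem \ref{thm:main} to two counting theorems, which are proven in Sections \ref{sec:lift} and \ref{sec:frob}. Section \ref{sec:product} contains a product formula and the computation of $c_n(M)$. Theorems \ref{thm:growth} and \ref{thm:iso} are proven in Section \ref{sec:growth}. Appendix \ref{app:examples} works out some examples.

\subsection{Notations and conventions}
We write $v_p$ for the $p$-adic valuation, with $v_p(0)=\infty$. The empty partition belongs to $\Par_F$, and $H_\emptyset=s_\emptyset=1$. For a sequence $p=(p_1,p_2,\dots)$ of complex numbers, $s_\lambda(p)$ is the value of $s_\lambda$ at these power sums. A \emph{hole} of a surface is a boundary circle created by deleting a disc. Boundary circles of $F$, and the circles above them, are never called holes.

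\section{Decomposition of the subgroup count}\label{sec:decomp}

\subsection{Structure of a subgroup of finite index}\label{subsec:structure}
In order to treat $c_n(M)$ as well, we allow torus fibers. Let $L$ be a free abelian group of finite rank with an action of $\pi$ in which every $q_j$ acts trivially. Fix $b_1,\dots,b_r\in L$ and put
\begin{equation}\label{eq:Gamma}
\Gamma=(L\rtimes\pi)\big/\big\langle\!\big\langle(b_j,q_j^{\alpha_j})\ \big|\ 1\leq j\leq r\big\rangle\!\big\rangle .
\end{equation}
The group \eqref{eq:pi1} is the case $L=\Z$, $b_j=\beta_j$, with $\pi$ acting by $\varepsilon$.

Let $\Lambda\leq\pi$ have index $k$. It is the fundamental group of a connected cover $\widetilde F_0\to F_0$, and it is free of rank $1+k(r-\chi)$. The holes $C$ of $\widetilde F_0$ above the $j$-th hole of $F_0$ correspond to the double cosets $\Lambda\gamma\langle q_j\rangle$. For each $C$ choose a representative $\gamma_C$, write $j(C)=j$, and let $\ell_C$ be the degree of $C$ over its image. Thus $\ell_C$ is the least positive integer for which
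\[
z_C:=\gamma_C\,q_{j(C)}^{\ell_C}\,\gamma_C^{-1}
\]
lies in $\Lambda$. It is also the number of cosets $\Lambda\gamma$ in the double coset.

\begin{lemma}\label{lem:structure}
The subgroups of index $n$ in $\Gamma$ are in bijection with the triples $(L',\Lambda,c)$ of the following kind.
\begin{enumerate}
\item $L'\leq L$ and $\Lambda\leq\pi$ have indices $d$ and $k$ with $dk=n$, and $\Lambda$ preserves $L'$.
\item $c:\Lambda\to L/L'$ is a crossed homomorphism.
\item For every hole $C$, with $j=j(C)$, we have
\begin{equation}\label{eq:local}
\ell_C\mid\alpha_j\qquad\text{and}\qquad\frac{\alpha_j}{\ell_C}\,c(z_C)=\gamma_Cb_j\quad\text{in }L/L'.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H\leq L\rtimes\pi$ have finite index. Put $L'=H\cap L$, and let $\Lambda$ be the image of $H$ in $\pi$. Then
\[
H=\{(u,\gamma)\mid\gamma\in\Lambda,\ u+L'=c(\gamma)\}
\]
for a unique crossed homomorphism $c$. Every triple satisfying (1) and (2) arises in this way from one subgroup of index $n$.

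It remains to decide when $H$ contains all conjugates of the relators. As $q_j$ acts trivially on $L$, these conjugates are the elements $(\gamma b_j,\gamma q_j^{\alpha_j}\gamma^{-1})$ with $\gamma\in\pi$, and they commute with $L$. Hence membership of such an element in $H$ depends only on the double coset $\Lambda\gamma\langle q_j\rangle$. Take $\gamma=\gamma_C$. The second coordinate lies in $\Lambda$ exactly when $\ell_C\mid\alpha_j$, and it is then $z_C^{\alpha_j/\ell_C}$. Since $z_C$ acts trivially, $c$ is additive on its powers. This gives \eqref{eq:local}.
\end{proof}

We call $d$ the \emph{fiber degree} of the subgroup. Let $\nu(L',\Lambda)$ be the number of $c$ satisfying (2) and (3). The subgroups $\Lambda$ with $\ell_C\mid\alpha_{j(C)}$ for all $C$ are precisely the preimages of subgroups of $\Delta$. In particular, $\Gamma$ has exactly $a_n(\Delta)$ subgroups of index $n$ and fiber degree $1$.

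\subsection{Dual pairs}

\begin{definition}
A \emph{dual pair} of degree $d$ is a pair $\xi=(L',\psi)$, where $L'\leq L$ has index $d$ and $\psi:L\to\C^\times$ is a character trivial on $L'$. If $F$ has boundary, we require $\psi=1$.
\end{definition}

The group $\pi$ acts on the finite set of dual pairs of degree $d$ by
\[
\gamma\cdot(L',\psi)=\big(\gamma L',\ u\mapsto\psi(\gamma^{-1}u)^{w(\gamma)}\big).
\]
Every $q_j$ acts trivially. Let $\pi_\xi$ be the stabilizer of $\xi$. To $\xi$ and $j$ we attach the sequence $p_j(\xi)=(p_{j,\ell}(\xi))_{\ell\geq1}$, where $p_{j,\ell}(\xi)=0$ if $\ell\nmid\alpha_j$, and
\begin{equation}\label{eq:p}
p_{j,\ell}(\xi)=\frac1d\sum_{\substack{a\in L/L'\\ (\alpha_j/\ell)a=b_j}}\psi(a)\qquad\text{if }\ell\mid\alpha_j .
\end{equation}

\subsection{Two theorems}
The first theorem counts the subgroups lying over a fixed cover of the base.

\begin{theorem}\label{thm:lift}
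Let $L'\leq L$ have index $d$, and let $\Lambda\leq\pi$ have index $k$ and preserve $L'$. Then
\[
\nu(L',\Lambda)=d^{\,1+k(r-\chi)}\sum_{\xi}\prod_Cp_{j(C),\ell_C}\big(\gamma_C^{-1}\xi\big),
\]
where $\xi$ runs over the dual pairs $(L',\psi)$ fixed by $\Lambda$, and $C$ runs over the holes of $\widetilde F_0$.
\end{theorem}

\begin{proof}
See Section \ref{sec:lift}.
\end{proof}

The second theorem sums such products over all covers of a surface. It is a weighted form of the classical formulas of Frobenius and Mednykh.

\begin{theorem}\label{thm:frob}
Let $\Sigma$ be a compact connected surface, and let $\Sigma_0$ be $\Sigma$ with $\rho\geq1$ holes. Attach a sequence $p_i=(p_{i,\ell})_{\ell\geq1}$ of complex numbers to the $i$-th hole. Put
\[
W(k)=\sum_{[\pi_1(\Sigma_0):\Lambda]=k}\ \prod_Cp_{i(C),\ell_C},
\]
where $C$ runs over the holes of the cover defined by $\Lambda$, and $C$ lies over the $i(C)$-th hole with degree $\ell_C$. Then
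\[
\sum_{k\geq1}W(k)\frac{t^k}{k}=\log\sum_{\lambda\in\Par_\Sigma}t^{|\lambda|}H_\lambda^{\rho-\chi(\Sigma)}\prod_{i=1}^\rho s_\lambda(p_i).
\]
\end{theorem}

\begin{proof}
See Section \ref{sec:frob}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Take $L=\Z$, $b_j=\beta_j$ and $L'=d\Z$. Call $\Lambda$ \emph{$d$-admissible} if $\alpha_{j(C)}/\ell_C$ is an integer prime to $d$ for every hole $C$. Let $m(\Lambda)$ be the number of holes, and put
\[
\chi(\Lambda)=k(\chi-r)+m(\Lambda).
\]
Apply Theorem \ref{thm:frob} to $F$ and the sequences \eqref{eq:spec}, with $t$ replaced by $d^{\,r-\chi}t$. This gives
\begin{equation}\label{eq:Nsum}
N_d(k)=\sum_{\substack{[\pi:\Lambda]=k\\ \Lambda\ d\text{-admissible}}}d^{-\chi(\Lambda)}.
\end{equation}
Put $\sigma=\varepsilon w$. If $\sigma\neq1$, its kernel is the fundamental group of a surface of Euler characteristic $2\chi$ with $2r$ discs deleted, two above each hole of $F_0$. Theorem \ref{thm:frob} for that surface shows that $N_d^+(k)$ is the part of \eqref{eq:Nsum} with $\Lambda\leq\ker\sigma$.

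We now evaluate Theorem \ref{thm:lift}. Let $\ell\mid\alpha_j$. Since $\gcd(\alpha_j,\beta_j)=1$, the equation $(\alpha_j/\ell)a=\beta_j$ is solvable in $\Z/d$ exactly when $\alpha_j/\ell$ is prime to $d$. Its unique solution is then the residue of the rational number $\ell\beta_j/\alpha_j$. So $\nu(d\Z,\Lambda)=0$ unless $\Lambda$ is $d$-admissible. An element $\gamma\in\pi$ acts on characters by $\psi\mapsto\psi^{\sigma(\gamma)}$. For $d$-admissible $\Lambda$ we therefore have
\begin{equation}\label{eq:rankone}
\nu(d\Z,\Lambda)=d^{\,1-\chi(\Lambda)}\sum_\psi\psi(x),\qquad
x=\sum_C\sigma(\gamma_C)\,\frac{\ell_C\beta_{j(C)}}{\alpha_{j(C)}} .
\end{equation}
Here $x$ has denominator prime to $d$ and is read modulo $d$, and $\psi$ runs over the characters for which $(d\Z,\psi)$ is a dual pair fixed by $\Lambda$.

\smallskip
\noindent(1) If $F$ has boundary, only $\psi=1$ occurs, and $\sum_\psi\psi(x)=1$.

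\smallskip
\noindent(2) Let $F$ be closed and $\sigma=1$. All characters of $\Z/d$ occur. The degrees of the holes above a given hole add up to $k$, so $x=-ke$. Hence $\sum_\psi\psi(x)$ is $d$ if $d\mid ke$, and $0$ otherwise.

\smallskip
\noindent(3) Let $F$ be closed and $\sigma\neq1$. If $\Lambda\leq\ker\sigma$, all characters occur. For each $j$,
\[
\sum_{j(C)=j}\sigma(\gamma_C)\ell_C=\sum_{\Lambda\gamma\in\Lambda\backslash\pi}\sigma(\gamma)=0 .
\]
Thus $x=0$ and $\sum_\psi\psi(x)=d$. If $\Lambda\not\leq\ker\sigma$, the characters that occur are those with $\psi^2=1$. For them the signs in $x$ do not matter, so $\psi(x)=\psi(ke)$ and $\sum_\psi\psi(x)=\theta(d,k)$.

\smallskip
In each case we sum \eqref{eq:rankone} over $\Lambda$ and $d$. Lemma \ref{lem:structure} and \eqref{eq:Nsum} then give the stated formula. \hfill$\Box$

\section{Proof of Theorem \ref{thm:lift}}\label{sec:lift}

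\subsection{The global constraint}
Put $A=L/L'$, and let $m$ be the number of holes of $\widetilde F_0$. Consider the homomorphism
\[
R:Z^1(\Lambda,A)\longrightarrow A^m,\qquad c\longmapsto\big(c(z_C)\big)_C .
\]

\begin{lemma}\label{lem:coker}
If $F$ has boundary, $R$ is surjective. If $F$ is closed, the map $(a_C)\mapsto\sum_Cw(\gamma_C)a_C$ induces an isomorphism
\[
\operatorname{coker}R\ \cong\ A\big/\big\langle a-w(\gamma)\gamma a\ \big|\ a\in A,\ \gamma\in\Lambda\big\rangle .
\]
\end{lemma}

\begin{proof}
Let $\widetilde F$ be obtained from $\widetilde F_0$ by filling each hole $C$ with a disc $D_C$. Every $z_C$ acts trivially on $A$. So the local system $A$ extends to $\widetilde F$, and $R$ factors through $H^1(\widetilde F_0;A)$. Since $\widetilde F_0$ has the homotopy type of a graph, there is an exact sequence
\[
H^1(\widetilde F_0;A)\longrightarrow H^2(\widetilde F,\widetilde F_0;A)\longrightarrow H^2(\widetilde F;A)\longrightarrow0 .
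\]
The loop $z_C$ runs along a path from the base point to $C$, goes once around $C$, and returns. Use this path to trivialize $A$ on $D_C$, and use the direction of $z_C$ to orient $D_C$. Excision then identifies the middle group with $A^m$, and the first arrow with the map induced by $R$. Hence $\operatorname{coker}R\cong H^2(\widetilde F;A)$. This group vanishes if $F$ has boundary.

If $F$ is closed, Poincar\'e duality gives $H^2(\widetilde F;A)\cong H_0(\widetilde F;A\otimes w)$, which is the quotient of $A$ in the statement. The class $a_C$ supported on $D_C$ corresponds to $\pm a_C$. The sign compares the orientation of $D_C$, transported to the base point along our path, with a fixed orientation there. The loops $q_j$ all induce the same orientation at the base point of $F$, and we take its lift as the fixed one. Our path is the lift of $\gamma_C$ followed by the tail of $q_{j(C)}$. So the sign is $w(\gamma_C)$.
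\end{proof}

\subsection{Proof of Theorem \ref{thm:lift}}
If $\ell_C\nmid\alpha_{j(C)}$ for some $C$, both sides vanish. Otherwise let $T_C\subset A$ be the set of solutions $a$ of $(\alpha_j/\ell_C)a=\gamma_Cb_j$, where $j=j(C)$. By Lemma \ref{lem:structure} and the orthogonality of characters,
\begin{equation}\label{eq:fourier}
\nu(L',\Lambda)=\Big|R^{-1}\Big(\prod_CT_C\Big)\Big|
=\frac{|Z^1(\Lambda,A)|}{d^m}\sum_\varphi\ \sum_{a\in\prod_CT_C}\varphi(a),
\end{equation}
where $\varphi$ runs over the characters of $\operatorname{coker}R$. As $\Lambda$ is free, $|Z^1(\Lambda,A)|=d^{\,1+k(r-\chi)}$.

By Lemma \ref{lem:coker}, the characters $\varphi$ correspond bijectively to the dual pairs $\xi=(L',\psi)$ fixed by $\Lambda$, through
\[
\varphi\big((a_C)_C\big)=\prod_C\psi(a_C)^{w(\gamma_C)} .
\]
So the inner sum in \eqref{eq:fourier} is a product over the holes. Substituting $a=\gamma_Ca'$ in the factor at $C$ gives
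\[
\sum_{a\in T_C}\psi(a)^{w(\gamma_C)}
=\sum_{\substack{a'\in L/\gamma_C^{-1}L'\\ (\alpha_j/\ell_C)a'=b_j}}\psi(\gamma_Ca')^{w(\gamma_C)}
=d\cdot p_{j,\ell_C}\big(\gamma_C^{-1}\xi\big).
\]
The $m$ factors $d$ cancel the denominator in \eqref{eq:fourier}, and the theorem follows. \hfill$\Box$

\section{Proof of Theorem \ref{thm:frob}}\label{sec:frob}

Let $y_1,\dots,y_\rho$ be standard loops around the holes of $\Sigma_0$. Let $f_i$ be the class function on $S_k$ whose value at a permutation is the product of the $p_{i,\ell}$ over the lengths $\ell$ of its cycles. If $\chi^\lambda$ is the irreducible character indexed by $\lambda$, then by \cite[I.7]{Mac}
\begin{equation}\label{eq:schur}
\frac1{k!}\sum_{g\in S_k}f_i(g)\chi^\lambda(g)=s_\lambda(p_i),\qquad\chi^\lambda(1)=\frac{k!}{H_\lambda}.
\end{equation}
Put
\[
U(k)=\frac1{k!}\sum_{\phi\in\Hom(\pi_1(\Sigma_0),S_k)}\ \prod_{i=1}^\rho f_i(\phi(y_i)).
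\]
The weight of an action $\phi$ is the product of the weights of its orbits. Each subgroup of index $k$ is the stabilizer of the letter $1$ in exactly $(k-1)!$ transitive actions on $\{1,\dots,k\}$. The exponential formula therefore gives
\[
\sum_{k\geq0}U(k)t^k=\exp\sum_{k\geq1}W(k)\frac{t^k}k ,
\]
and it remains to compute $U(k)$.

Suppose $\Sigma$ has boundary. Then $\pi_1(\Sigma_0)$ is free on the $y_i$ and $1-\chi(\Sigma)$ further generators. By \eqref{eq:schur} for the trivial character,
\[
U(k)=(k!)^{\rho-\chi(\Sigma)}\prod_is_{(k)}(p_i).
\]
This is the required value, since $H_{(k)}=k!$.

Suppose $\Sigma$ is closed. Then $\pi_1(\Sigma_0)$ has the single relation $V\,y_1\cdots y_\rho=1$, where $V$ is a product of commutators, or of squares, in $2-\chi(\Sigma)$ further generators. The central elements
\[
\sum_{g,g'}[g,g'],\qquad\sum_gg^2,\qquad\sum_gf_i(g)\,g
\]
of $\C[S_k]$ act on the representation $\lambda$ by the scalars $H_\lambda^2$, $H_\lambda$ and $H_\lambda s_\lambda(p_i)$. For the second scalar we use that all representations of $S_k$ are real. A central element with eigenvalues $\omega_\lambda$ has coefficient $k!\sum_\lambda H_\lambda^{-2}\omega_\lambda$ at the identity. Applying this to the product of central elements given by the relation, we find
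\[
U(k)=\sum_{|\lambda|=k}H_\lambda^{-2}\,H_\lambda^{2-\chi(\Sigma)}\prod_{i=1}^\rho H_\lambda s_\lambda(p_i),
\]
as required. \hfill$\Box$

\section{Product formula}\label{sec:product}

Let $\Gamma$ be as in \eqref{eq:Gamma}. For a $\pi$-orbit $O$ of dual pairs of degree $d$, put
\[
Z_O(t)=\sum_{\lambda\in\Par_F}\ \prod_{\eta\in O}\Big(t^{d|\lambda|}\big(d^{|\lambda|}H_\lambda\big)^{r-\chi}\prod_{j=1}^rs_\lambda\big(p_j(\eta)\big)\Big).
\]

\begin{theorem}\label{thm:product}
With the product taken over all orbits of dual pairs,
\[
\exp\sum_{n\geq1}a_n(\Gamma)\frac{t^n}n=\prod_OZ_O(t).
\]
\end{theorem}

\begin{proof}
By Lemma \ref{lem:structure} and Theorem \ref{thm:lift}, $a_n(\Gamma)$ is the sum, over the dual pairs $\xi$ whose degree $d$ divides $n$, of
\begin{equation}\label{eq:xi}
d^{\,1+k(r-\chi)}\sum_{\substack{\Lambda\leq\pi_\xi\\ [\pi:\Lambda]=k}}\ \prod_Cp_{j(C),\ell_C}\big(\gamma_C^{-1}\xi\big),\qquad k=n/d .
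\end{equation}
Let $O$ be the orbit of $\xi$. Since the $q_j$ act trivially on $O$, the group $\pi_\xi$ defines an unbranched cover $\Sigma\to F$ of degree $|O|$. Its $r|O|$ holes are indexed by the pairs $(j,\eta)$ with $\eta\in O$, where the coset $\pi_\xi\gamma$ corresponds to $\eta=\gamma^{-1}\xi$. For $\Lambda\leq\pi_\xi$, the hole $C$ lies over the hole $(j(C),\gamma_C^{-1}\xi)$ with degree $\ell_C$.

Apply Theorem \ref{thm:frob} to $\Sigma$, with the sequence $p_j(\eta)$ at the hole $(j,\eta)$. The index of $\Lambda$ in $\pi_\xi$ is $k/|O|$. It follows that \eqref{eq:xi} equals
\[
d\cdot\frac k{|O|}\,[t^n]\log Z_O(t).
\]
Summing over $\xi\in O$ gives $n[t^n]\log Z_O(t)$. Summing over $O$ completes the proof.
\end{proof}

\begin{corollary}\label{cor:cn}
Let $M$ be a compact Seifert fibered space. Take $L=\Z^2$, let $\gamma\in\pi$ act by $\operatorname{diag}(\varepsilon(\gamma),1)$, and put $b_j=(\beta_j,0)$. Then
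\[
\prod_{n\geq1}(1-t^n)^{-c_n(M)}=\prod_OZ_O(t),
\]
and every orbit $O$ has at most four elements.
\end{corollary}

\begin{proof}
For these data $\Gamma=\pi_1(M)\times\Z$, and $\pi$ acts on dual pairs through $(\varepsilon,w)$. We use a standard identity; see \cite[Exercise 5.13]{St} and compare \cite{Me2}. For a finitely generated group $G$, Burnside's lemma shows that $|\Hom(G\times\Z,S_n)|/n!$ is the number of isomorphism classes of $G$-sets of size $n$. Decomposing $G$-sets into orbits and using the exponential formula gives
\begin{equation}\label{eq:cn}
\prod_{n\geq1}(1-t^n)^{-c_n(G)}=\exp\sum_{n\geq1}a_n(G\times\Z)\frac{t^n}n,
\qquad\text{that is,}\qquad a_n(G\times\Z)=\sum_{m\mid n}m\,c_m(G).
\end{equation}
Now apply Theorem \ref{thm:product}.
\end{proof}

\section{Growth over a hyperbolic base}\label{sec:growth}

In this section $\mu>0$. Implied constants may depend on the fibrations under consideration.

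\subsection{The base orbifold}
We use two published results. The first is the leading term of the subgroup growth of $\Delta$:
\begin{equation}\label{eq:base}
a_n(\Delta)\sim\delta\,n\,(n!)^{-\chi}\prod_{j=1}^rh_{\alpha_j}(n),
\end{equation}
with $\delta$ as in Theorem \ref{thm:growth}. If $F$ has boundary, $\Delta$ is a free product of cyclic groups, and \eqref{eq:base} is due to M\"uller \cite{Mu1}. If $F$ is closed, it is due to M\"uller and Schlage-Puchta \cite[Theorem A]{MSP}. The second result is the estimate
\begin{equation}\label{eq:h}
\log h_\alpha(n)=\Big(1-\frac1\alpha\Big)(n\log n-n)+\sum_{\ell\mid\alpha,\ \ell<\alpha}\frac{n^{\ell/\alpha}}\ell+O(1),
\end{equation}
which follows from the full expansion in \cite{Mu2}. Together they give, for large $n$,
\begin{equation}\label{eq:log}
\log a_n(\Delta)=\mu(n\log n-n)+\sum_{m\geq2}u_m\,n^{1/m}+O(\log n),\qquad u_m=\sum_{j:\ m\mid\alpha_j}\frac m{\alpha_j}.
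\end{equation}

\subsection{The size of each term}

\begin{lemma}\label{lem:upper}
Let $\Gamma$ be as in \eqref{eq:Gamma}, with $L$ of rank at most $2$. There is a constant $K$ such that, for all $n,D\geq1$, the number of subgroups of index $n$ and fiber degree at least $D$ is at most $K^nn^{\mu n/D}$.
\end{lemma}

\begin{proof}
Put $\alpha=\max_j\alpha_j$. The equation in \eqref{eq:p} has at most $\alpha^2$ solutions, so $|p_{j,\ell}(\xi)|\leq\alpha^2/d$. If $\nu(L',\Lambda)\neq0$, then $\Lambda$ comes from a subgroup of $\Delta$. Its number $m$ of holes then satisfies $k\sum_j1/\alpha_j\leq m\leq kr$. Theorem \ref{thm:lift} gives
\[
\nu(L',\Lambda)\leq d^{\,2+k(r-\chi)-m}\alpha^{2m}\leq d^{\,2+k\mu}\alpha^{2kr}.
\]
There are at most $d^2$ subgroups $L'$ of index $d$. By \eqref{eq:log}, there is a constant $K_1\geq1$ with $a_k(\Delta)\leq K_1^kk^{\mu k}$ for all $k$. So the number of subgroups of index $n=dk$ and fiber degree $d$ is at most
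\[
d^4\big(K_1\alpha^{2r}\big)^k(dk)^{\mu k}\leq n^4\big(K_1\alpha^{2r}\big)^nn^{\mu n/d}.
\]
Now sum over the divisors $d\geq D$ of $n$.
\end{proof}

\begin{lemma}\label{lem:lower}
There are an integer $k_0\geq1$ and a constant $K_0>0$ such that
\[
N_d(k)\geq K_0^{-k}k^{\mu k}
\]
for all $d$ and all sufficiently large multiples $k$ of $k_0$.
\end{lemma}

\begin{proof}
By Selberg's lemma, the base orbifold has a finite cover which is a surface. Let $k_0$ be its degree and $\Lambda_0\leq\pi$ the corresponding subgroup. This surface has Euler characteristic $-k_0\mu$. By \eqref{eq:log} applied to it, its fundamental group has $(k/k_0)^{\mu k}\exp(O(k))$ subgroups of index $k/k_0$. Each gives a subgroup $\Lambda\leq\Lambda_0$ of index $k$ in $\pi$ with $\ell_C=\alpha_{j(C)}$ for all $C$. Such a $\Lambda$ is $d$-admissible for every $d$, and it contributes $d^{k\mu}\geq1$ to \eqref{eq:Nsum}.
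\end{proof}

\subsection{Proof of Theorem \ref{thm:growth}}
The subgroups of index $n$ and fiber degree $1$ number $a_n(\Delta)$. Lemma \ref{lem:upper} with $D=2$ shows that $a_n(M)$ and $a_n(\pi_1(M)\times\Z)$ are both $a_n(\Delta)+O(K^nn^{\mu n/2})$. By \eqref{eq:cn},
\[
0\leq a_n(\pi_1(M)\times\Z)-n\,c_n(M)\leq\sum_{m\leq n/2}m\,a_m(M).
\]
By Lemma \ref{lem:upper} with $D=1$, the right side is $O(K^nn^{\mu n/2})$ after enlarging $K$. This proves the first assertion. The error term is negligible by \eqref{eq:log}, so the second assertion follows from \eqref{eq:base}. \hfill$\Box$

\smallskip
The exponent $\mu n/2$ in the error term for $a_n(M)$ cannot be lowered. Indeed, if $k$ is divisible by $2k_0\prod_j\alpha_j$, the term $d=2$ in each case of Theorem \ref{thm:main} is at least $2N_2(k)$, and Lemma \ref{lem:lower} applies.

\subsection{Proof of Theorem \ref{thm:iso}}
We have $s_\lambda[1,d]=(d^{|\lambda|}H_\lambda)^{-1}$. So $N_d(k)$ depends only on $\chi$ and on the $\alpha_j\geq2$. Theorem \ref{thm:main}(2) then shows that (3) implies (1). Clearly (1) implies (2).

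Assume (2). By Theorem \ref{thm:growth} and \eqref{eq:log}, the two fibrations have the same $\mu$ and the same $u_m$ for all $m\geq2$. Now $u_m$ is the number of $j$ with $\alpha_j=m$, plus terms involving only the $\alpha_j>m$. Descending induction on $m$ shows that the multisets $\{\alpha_j\mid\alpha_j\geq2\}$ agree. Then $\mu$ determines $\chi$. In particular $M$ and $M'$ have the same numbers $N_d(k)$.

Suppose that the Euler numbers satisfy $|e|\neq|e'|$. After exchanging $M$ and $M'$ if necessary, there is a prime $p$ with $v_p(e)<v_p(e')$. Let $k_0$ be as in Lemma \ref{lem:lower}. Choose $i\geq1$ with $i-1-v_p(e)\geq v_p(k_0)$, and put $D=p^i$. Consider the integers
\[
n=p^{\,2i-1-v_p(e)}\,n_s,
\]
where $n_s$ is the part of $s!$ prime to $p$, and let $s\to\infty$. For $dk=n$, the condition $d\mid ke$ says that
\begin{equation}\label{eq:cond}
v_q(n)-2v_q(d)+v_q(e)\geq0\quad\text{for every prime }q\mid d .
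\end{equation}

Let $d<D$. Then $v_p(d)\leq i-1$, so the inequality at $q=p$ holds for both $e$ and $e'$. For large $s$ it also holds at the other primes dividing $d$, because $v_q(n)\to\infty$. Thus the terms with $d<D$ in Theorem \ref{thm:main}(2) are the same for $M$ and $M'$.

For $d=D$, the left side of \eqref{eq:cond} is $-1$ for $e$ and is non-negative for $e'$. So this term occurs for $M'$ only. Moreover $k_0$ divides $n/D$ for large $s$. Lemma \ref{lem:lower} bounds this term from below, and Lemma \ref{lem:upper} bounds the terms with $d>D$ from above. We get
\[
a_n(M')-a_n(M)\geq K_0^{-n/D}(n/D)^{\mu n/D}-K^nn^{\mu n/(D+1)}.
\]
The right side is positive for large $s$, contradicting (2). Hence (3) holds. \hfill$\Box$

\begin{corollary}\label{cor:family}
Let $p\geq5$ be prime. For $1\leq i\leq(p-1)/2$, let $M_i$ be the closed orientable Seifert fibered space over $S^2$ with invariants $(p,1),(p,i),(p,-i)$. Then $a_n(M_i)$ is independent of $i$ for every $n$, while the groups $\pi_1(M_i)$ have pairwise non-isomorphic profinite completions.
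\end{corollary}

\begin{proof}
All $M_i$ have $\mu=1-3/p>0$ and $e=-1/p$, so Theorem \ref{thm:iso} gives the first assertion.

Over a hyperbolic base, the fundamental group determines the Seifert invariants up to a change of orientation \cite[Chapter 5]{Or}. A change of orientation reverses the sign of $e$, so it is excluded here. The multisets $\{1,i,-i\}$ modulo $p$ are distinct. Hence the groups $\pi_1(M_i)$ are pairwise non-isomorphic. By a theorem of Wilkes \cite{Wi}, if the fundamental groups of two closed orientable Seifert fibered spaces have isomorphic profinite completions, then either the groups are isomorphic or both manifolds have geometry $\mathbb H^2\times\mathbb R$. The second alternative requires $e=0$.
\end{proof}

\appendix

\section{Examples}\label{app:examples}

We compare Theorem \ref{thm:main} with some cases that can be computed in other ways.

\subsection{Circle bundles over the torus}
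Here $\chi=0$, $r=1$ and $\alpha_1=1$. So $z_{\lambda,d}(t)=t^{|\lambda|}$, and $N_d(k)$ is the sum of the divisors of $k$. For the Heisenberg manifold, $|e|=1$, and for a prime $p$ we get
\[
a_p=1+p,\qquad a_{p^2}=(1+p+p^2)+p^2(1+p).
\]
These are the coefficients of the subgroup zeta function $\zeta(s)\zeta(s-1)\zeta(2s-2)\zeta(2s-3)/\zeta(3s-3)$ found in \cite{GSS}.

\subsection{The Poincar\'e sphere}
Here $\Delta=A_5$ and $|e|=1/30$. Every cover of the base has a sphere as underlying surface, so $d^2N_d(k)$ is the number of subgroups of index $k$ in $A_5$ of order prime to $d$. For $d>1$, the condition $d\mid k/30$ leaves only $d=2$ and $k=12,20,60$. This gives $6$, $10$ and $1$ subgroups of index $24$, $40$ and $120$ that do not contain the fiber. They are the subgroups of odd order in the binary icosahedral group.

\subsection{Non-orientable circle bundles over the projective plane}
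Take $\varepsilon=1$, $r=1$ and $\alpha_1=1$. Then $N_d(1)=1/d$ and $N_d(2)=N_d^+(2)=1/d^2$, and all other values vanish. So $a_n=1$ for odd $n$. For even $n$ we get $a_n=1$ if $\beta_1$ is odd, and $a_n=3$ if $\beta_1$ is even. The two fundamental groups are $\Z$ and $\Z\times\Z/2$.

\subsection{The trefoil complement}
Here $F$ is a disc and $(\alpha_1,\alpha_2)=(2,3)$. For $n=1,\dots,8$, the modular group $\Delta$ has
\[
1,\ 1,\ 4,\ 8,\ 5,\ 22,\ 42,\ 40
\]
subgroups of index $n$. The non-zero terms with $d>1$ in this range are $(d,k)=(2,2)$, $(5,1)$, $(7,1)$ and $(4,2)$, each equal to $1$, and $(d,k)=(2,4)$, equal to $8$. So the trefoil group has
\[
1,\ 1,\ 4,\ 9,\ 6,\ 22,\ 43,\ 49
\]
subgroups of index $n$.

\end{document}
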